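\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\B{\mathbb{B}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\E{\mathcal{E}}\def\I{\mathcal{I}}\def\D{\mathcal{D}}
\def\G{\mathcal{G}}\def\K{\mathcal{K}}\def\p{\partial}
\def\la{\langle}\def\ra{\rangle}\def\ep{\varepsilon}

\begin{document}
\title[Rearrangement and sharp Hardy--Sobolev--Maz'ya inequalities]
{Rearrangement on Complex Hyperbolic Space and Sharp Higher Order
Hardy--Sobolev--Maz'ya Inequalities on the Siegel Domain and Complex Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove a Riesz rearrangement inequality on complex hyperbolic space,
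with its cases of equality, for kernels that are completely monotone in
$\log\cosh$ of the distance. Second, we prove a P\'olya--Szeg\H{o} principle
of higher order, which bounds the Euclidean polyharmonic energy of a radial
majorant by the Hardy--Sobolev--Maz'ya form of Lu and Yang. Third, we find the
best constants in their critical inequalities on the Siegel domain and complex
ball. For every order, dimension and weight the best constant is the Euclidean
Sobolev constant, in contrast with the real half space. It is not attained,
while below the critical exponent extremals exist and are all radial. Finally,
we obtain sharp inequalities of every real order and add a sharp remainder to
the higher order CR Sobolev trace inequalities of Flynn, Lu and Yang.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

Maz'ya proved in \cite{Ma} that the Hardy inequality on a half space remains
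true, with its best constant, after a critical Sobolev term is added. Lu and
Yang \cite{LY1} extended this to all integers $1\le k<m/2$:
\begin{equation}\label{real}
\int_{\R^m_+}|\nabla^ku|^2dx-\prod_{j=1}^k\frac{(2j-1)^2}{4}
\int_{\R^m_+}\frac{u^2}{x_1^{2k}}dx\ge C\|u\|_{\frac{2m}{m-2k}}^2 .
\end{equation}
The best $C$ equals the Sobolev constant when $m=2k+1$ \cite{BFL,LY2}, and it
is strictly smaller when $m\ge4k$ \cite{He,LY2}. Existence and symmetry of
extremals were recently treated by Lu and Tao \cite{LT}. Inequality
\eqref{real} is a statement about real hyperbolic space, where the Riesz
rearrangement inequality is available \cite{Bae,Be}. Its proof uses reflections
in hyperplanes.

Complex hyperbolic space has no such reflections, and neither has its boundary,
the CR sphere. Frank and Lieb \cite{FL} obtained the sharp
Hardy--Littlewood--Sobolev inequality on the boundary without rearrangement.
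Flynn, Lu and Yang \cite{FLY} proved the sharp trace inequalities that connect
the boundary with the interior. The corresponding interior inequalities are due
to Lu and Yang \cite{LY3}, whose proof does not give the best constant. In this
paper we develop rearrangement in the interior and use it to find that
constant. We begin with some notation.

Let $n\ge1$ and $N=n+1$. Functions are real valued. On the unit ball
$\B=\B_\C^{n+1}$ we use the complex hyperbolic metric, for which
\[
dV=\frac{dz}{(1-|z|^2)^{N+1}},\qquad
\Delta_\B=4(1-|z|^2)\sum_{j,l}(\delta_{jl}-z_j\bar z_l)\p_{z_j}\p_{\bar z_l}.
\]
We write $d$ for the distance and $|E|$ for the volume. The operator
$H=-\Delta_\B-N^2$ has spectrum $[0,\infty)$. For $a\in\R$ and an integer
$k\ge1$, set
\begin{equation}\label{Ldef}
\nu_j=a-k+2j-2,\qquad L=\prod_{j=1}^k(H+\nu_j^2),\qquad c=\prod_{j=1}^k\nu_j^2,
\qquad \E(u)=\int_\B u(L-c)u\,dV .
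\end{equation}
The constant $c$ is the bottom of the spectrum of $L$, so the full Hardy term
has been subtracted. The inequalities in question read as follows.

\begin{theorem}[Lu--Yang \cite{LY3}]\label{LY}
Let $1\le k\le n$, $a\in\R$ and $2<p\le p^*:=\frac{2N}{N-k}$. There is $C>0$
such that
\begin{equation}\label{HSM}
\E(u)\ge C\|u\|_p^2,\qquad u\in C_0^\infty(\B).
\end{equation}
\end{theorem}

Let $\D$ be the completion of $C_0^\infty(\B)$ under $\E^{1/2}$. By
\eqref{HSM} it is a space of functions, embedded in $L^p(\B)$ for
$2<p\le p^*$.

We now state our results. Let $E^*$ be the geodesic ball about $0$ with the
volume of $E$. If the sets $\{|f|>\lambda\}$, $\lambda>0$, have finite volume,
we say that $f$ vanishes at infinity and put
$f^*=\int_0^\infty 1_{\{|f|>\lambda\}^*}d\lambda$. Let $\K$ be the class of
kernels
\begin{equation}\label{class}
K(d)=\int_{(0,\infty)}(\cosh d)^{-2s}\,dm(s),
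\end{equation}
where $m\ne0$ is a positive measure and $K(d)<\infty$ for $d>0$. Write
\[
\I_K(f,g)=\int_\B\int_\B f(z)K(d(z,w))g(w)\,dV(z)\,dV(w).
\]

\begin{theorem}\label{riesz}
Let $K\in\K$, and let $f,g\ge0$ vanish at infinity. Then
\begin{equation}\label{R}
\I_K(f,g)\le\I_K(f^*,g^*).
\end{equation}
If both sides are equal, finite and positive, then $f=f^*\circ\tau$ and
$g=g^*\circ\tau$ a.e.\ for one automorphism $\tau$ of $\B$.
\end{theorem}

The class $\K$ is the counterpart of Schoenberg's class of mixtures of
Gaussians. It contains the Berezin kernels, the Green's functions of $H+\nu^2$
for $\nu\ge0$, and the kernels $(\sinh d)^{-\lambda}$, $e^{-\lambda d}$ and
$d^{-\lambda}$ for $\lambda>0$ (see Section \ref{ball}). Whether \eqref{R}
holds for every decreasing kernel is a question that we do not settle.

The rearrangement $u^*$ of a smooth function need not have two weak
derivatives. For higher order energies we therefore replace $u^*$ by a
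majorant. On $\B$ or on $\R^{2N}$, put
\[
u^\#(t)=\sup_{|E|=t}\int_E|u|,
\]
and write $u\prec v$ if $u^\#\le v^\#$. By the Hardy--Littlewood--P\'olya
theorem, $u\prec v$ implies $\|u\|_p\le\|v\|_p$ for $p\ge1$. Let
$\Lambda=x\cdot\nabla+N$ be the generator of dilations on $L^2(\R^{2N})$.

\begin{theorem}\label{PS}
Let $1\le k\le n$ and $a\in\R$. For every $u\in\D$ there is a nonnegative,
radial, nonincreasing $v\in\dot H^k(\R^{2N})$ such that $u\prec v$ and
\[
\int_{\R^{2N}}|(-\Delta)^{k/2}v|^2dx+\int_{\R^{2N}}|\Lambda^kv|^2dx\le\E(u).
\]
\end{theorem}

Thus every embedding of $\dot H^k(\R^{2N})$ into a rearrangement invariant
Banach function space passes to $\D$ with no loss in the constant. For
$0<\gamma<N$ let
\[
S_\gamma=\frac{\Gamma(N+\gamma)}{\Gamma(N-\gamma)}\,|\mathbb S^{2N}|^{\gamma/N}
\]
be the best constant in
$\|(-\Delta)^{\gamma/2}v\|_2^2\ge S_\gamma\|v\|_{2N/(N-\gamma)}^2$ on $\R^{2N}$.
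It is attained by radial functions \cite{Lieb}. Our main application is the
following.

\begin{theorem}\label{sharp}
Let $1\le k\le n$ and $a\in\R$.
\begin{enumerate}
\item For $p=p^*$ the best constant in \eqref{HSM} is $S_k$. It is not attained
by any nonzero $u\in\D$.
\item For $2<p<p^*$ the best constant is attained in $\D$. Every extremal is,
up to sign, a nonnegative nonincreasing function of the distance to some point.
\end{enumerate}
\end{theorem}

To state this on the Siegel domain
$\mathcal U^{n+1}\cong\mathbb H^n\times(0,\infty)$, use the coordinates
$(z,t,q)$, where $t=\operatorname{Re}z_{n+1}$ and
$q=\operatorname{Im}z_{n+1}-|z|^2$. Let
$\mathcal L_0=-\frac14\sum_j(X_j^2+Y_j^2)$ with $X_j=\p_{x_j}+2y_j\p_t$ and
$Y_j=\p_{y_j}-2x_j\p_t$, and consider the product of Geller type operators
\[
\mathcal P=\prod_{j=1}^k\left[-q\p_{qq}-a\p_q-q\p_{tt}+\mathcal L_0
+i(k+1-2j)\p_t\right].
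\]

\begin{corollary}\label{siegel}
Let $1\le k\le n$, $a\in\R$ and $p=p^*$. For $U\in C_0^\infty(\mathcal U^{n+1})$,
with all integrals taken against $dz\,dt\,dq$,
\[
\int q^{a-1}U\mathcal PU-\prod_{j=1}^k\frac{(a-k+2j-2)^2}{4}\int q^{a-k-1}U^2
\ge4^{-\frac{kn}{n+1}}S_k\left(\int q^{\frac{ap}2-1}|U|^p\right)^{2/p}.
\]
Both constants are best possible.
\end{corollary}

The Euclidean constant persists at all real orders. The case $k=a=1$ of the next
theorem is the sharp Poincar\'e--Sobolev inequality for
$(-\Delta_\B-N^2)^\gamma$, $0<\gamma\le1$.

\begin{theorem}\label{frac}
Let $0<\gamma<N$ and $a\in\R$, and let $k\ge\gamma$ be an integer. Then
\[
\big\|(L-c)^{\frac\gamma{2k}}u\big\|_2^2\ge S_\gamma\|u\|_{\frac{2N}{N-\gamma}}^2,
\qquad u\in C_0^\infty(\B),
\]
and the constant is best possible.
\end{theorem}

Lastly, we return to the trace inequalities. Let
$\gamma\in(0,n)\setminus\mathbb N$, $k=\lfloor\gamma\rfloor+1$ and
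$[\gamma]=\gamma-\lfloor\gamma\rfloor$. For
$u\in C^\infty(\overline\B)+(1-|z|^2)^{[\gamma]}C^\infty(\overline\B)$, let
$\mathcal R_{2\gamma}(u)$ be the energy of $u$ minus the boundary terms in the
CR Sobolev trace inequality \cite[Theorem 1.11]{FLY}. That theorem says
$\mathcal R_{2\gamma}(u)\ge0$. Let $\tilde u$ be the solution of the extension
problem of \cite[Section 7]{FLY} with the same Dirichlet data as $u$.

\begin{corollary}\label{trace}
With $w=(1-|z|^2)^{(N-\gamma)/2}(u-\tilde u)$,
\[
2^{\gamma-1}\mathcal R_{2\gamma}(u)\ge
\prod_{j=0}^{k-1}(\gamma-2j)^2\,\|w\|_2^2+S_k\|w\|_{p^*}^2 .
\]
Both constants are best possible, and equality holds only if $u=\tilde u$.
\end{corollary}

We should say what the proofs owe to earlier work. Theorem \ref{riesz} rests on
Kalaj's recent solution of the isoperimetric problem in $\B$ \cite{Ka}. For the
slowly decaying kernels, $s<N/2$ in \eqref{class}, it also uses the Frank--Lieb
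inequality. Passing from isoperimetry to differential inequalities for $u^\#$
is the method of Talenti, Bandle and Chiti \cite{Ta,Ba,Ch}; see \cite{MV} for
model manifolds. We apply it along the recursion \eqref{rec}, which goes back
to Berezin \cite{Ber}. First order consequences of isoperimetry on $\B$ were
derived, conditionally at the time, by Li and Su \cite{LS}, and ground states of
second order Geller equations are studied in \cite{Li}. On real hyperbolic
space, Nguyen \cite{Ng} compared first order energies with Euclidean ones
through the volume radius. For $k=1$, Theorem \ref{PS} follows quickly from
these ideas and \cite{Ka}. Its content lies in the case $k\ge2$, which depends
on the binomial identity of Lemma \ref{binom}, a one-dimensional relative of the
factorizations in \cite{Liu,LY3}. The duality argument for Theorem
\ref{sharp}(2) follows \cite{Lieb,LT}.

The paper is organized as follows. Section \ref{prelim} collects preliminaries.
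Theorem \ref{riesz} is proved in Section \ref{sriesz}. Section \ref{sradial}
computes $\E$ on radial functions, and Section \ref{sPS} proves Theorem
\ref{PS}. The remaining results are proved in Section \ref{ssharp}.

\section{Preliminaries}\label{prelim}

\subsection{The Complex Ball}\label{ball}
The map $x=z/\sqrt{1-|z|^2}$ is a diffeomorphism of $\B$ onto $\C^N=\R^{2N}$
that carries $dV$ to Lebesgue measure. With $\varrho=|x|=\sinh d(0,z)$, the
metric becomes
\begin{equation}\label{metric}
\frac{d\varrho^2}{1+\varrho^2}+\varrho^2g_H+\varrho^2(1+\varrho^2)g_T ,
\end{equation}
where $g_H+g_T$ is the round metric of $\mathbb S^{2N-1}$, split into its
horizontal and Hopf parts. Let $\omega=\pi^N/N!$. The ball $D_t$ about $0$ of
volume $t$ is $\{\omega\varrho^{2N}<t\}$. We denote its perimeter by $I(t)$.
For a smooth radial $u$, the divergence theorem gives
\begin{equation}\label{radeq}
I(t)^2\frac{d^2}{dt^2}\int_{D_t}u\,dV=\int_{D_t}\Delta_\B u\,dV .
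\end{equation}

For $s>0$ put
\[
K_s(z,w)=(\cosh d(z,w))^{-2s}=\frac{(1-|z|^2)^s(1-|w|^2)^s}{|1-z\cdot\bar w|^{2s}},
\qquad \mu_s=4s(N-s).
\]
Differentiating $(1+\varrho^2)^{-s}$ with the help of \eqref{metric}, we find
\begin{equation}\label{rec}
(-\Delta_\B-\mu_s)K_s=4s^2K_{s+1}.
\end{equation}
Let $\sigma$ be the normalized measure on $\mathbb S^{2N-1}$, and set
\[
P(z,\xi)=\frac{1-|z|^2}{|1-z\cdot\bar\xi|^2},\qquad
\varphi_s(z)=\int P(z,\xi)^sd\sigma(\xi),\qquad
\Phi_s(t)=\int_{D_t}\varphi_s\,dV .
\]
Then $-\Delta_\B P^s=\mu_sP^s$, and $\varphi_s$ is the unique radial solution of
this equation with $\varphi_s(0)=1$. Hence $\varphi_s=\varphi_{N-s}$, and
$I^2\Phi_s''+\mu_s\Phi_s=0$ by \eqref{radeq}. Since $|1-z\cdot\bar\xi|^{-2s}$ is
subharmonic in $\xi$, we have $\varphi_s\ge(1-|z|^2)^s$ for $s\ge0$.

For $\nu>0$ and $s=(N+\nu)/2$, the kernel of $(H+\nu^2)^{-1}$ is given by the
standard formula
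\begin{equation}\label{green}
R_\nu=\frac{\Gamma(s)^2}{4\pi^N\Gamma(\nu+1)}
\sum_{j=0}^\infty\frac{(s)_j^2}{(\nu+1)_j\,j!}K_{s+j}.
\end{equation}
Indeed, by \eqref{rec} this series solves the equation for $d>0$. It is square
integrable at infinity and has the Newtonian singularity at $d=0$. As
$\nu\downarrow0$, the kernel $R_\nu=\int_0^\infty e^{-t\nu^2}e^{-tH}dt$
increases to a kernel $R_0$, again given by \eqref{green}. So $R_\nu\in\K$ for
all $\nu\ge0$. The other examples in the introduction follow from
\[
(\sinh d)^{-2s}=\sum_j\frac{(s)_j}{j!}K_{s+j},\qquad
e^{-2sd}=4^{-s}\sum_j\frac{(s)_j(s+\frac12)_j}{(2s+1)_j\,j!}K_{s+j},
\]
and from writing $d^{-\lambda}$ as a Laplace transform.

\subsection{The Isoperimetric Inequality}

\begin{proposition}[Kalaj \cite{Ka}]\label{iso}
A subset of $\B$ of volume $t\in(0,\infty)$ has perimeter at least $I(t)$.
Equality holds only for geodesic balls, up to null sets.
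\end{proposition}

Since \cite{Ka} is a recent preprint, we recall its argument in the complex
case.

\begin{proof}
In a homogeneous manifold, perimeter minimizers exist for each volume and are
bounded \cite[Chapter 4]{Ri}. Let $E$ be one. Place the origin at a minimum
point of $o\mapsto\int_Ed(o,z)dV$, so that $\int_E\eta\,dx=0$ for $\eta=x/|x|$.
For $1\le i\le2N$ put $\psi=\frac1{2N}\log(1+2N\ep\eta_i)$. The map
$x\mapsto e^\psi x$ has Jacobian $1+2N\ep\eta_i$, so it preserves $|E|$. Let
$(\xi_0,\xi_H,\xi_T)$ be the radial, horizontal and Hopf components of the
Euclidean unit normal of $E$, and let $b=1+e^{2\psi}\varrho^2$. By
\eqref{metric}, the image of $E$ has perimeter
\[
\int_{\p^*E}e^{(2N-1)\psi}\Big(b\xi_0^2+|\xi_H-\xi_0\nabla_H\psi|^2
+b^{-1}|\xi_T-\xi_0\nabla_T\psi|^2\Big)^{1/2}d\mathcal H^{2N-1},
\]
where gradients are taken on the unit sphere. Let $\alpha_0,\alpha_H,\alpha_T$
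be the three terms under the root at $\ep=0$, normalized to have sum $1$, and
let $y=\varrho^2/(1+\varrho^2)$. We have $\sum\eta_i^2=1$,
$\sum\eta_i\nabla\eta_i=0$ and $\sum\nabla\eta_i\otimes\nabla\eta_i=\mathrm{Id}$.
Hence the sum over $i$ of the second $\ep$-derivatives of the integrand at $0$,
divided by the integrand, is
\[
-2n\big(\alpha_H+(1+y)\alpha_T\big)+4y^2\alpha_T-\big(1-y(\alpha_0-\alpha_T)\big)^2
+\alpha_0(1-y)^2(1-\alpha_T)-\alpha_0\alpha_H(1-y).
\]
This is at most $-2\alpha_H-2(1-y)(1+2y)\alpha_T$. By minimality,
$\alpha_H=\alpha_T=0$ a.e.\ on $\p^*E$, so $E$ is radial. Its outermost boundary
sphere has area at least $I(|E|)$, with equality only if $E$ is a ball.
\end{proof}

\subsection{The Frank--Lieb Inequality}
For $0<s<N/2$ and $h\in C(\mathbb S^{2N-1})$, let
\[
J_sh(z)=\int|1-z\cdot\bar\xi|^{-2s}h(\xi)\,d\sigma(\xi).
\]
The kernels are uniformly integrable for $z\in\overline\B$, so $J_sh$ is
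continuous on $\overline\B$. On the sphere, $J_s1$ is a constant $j_s$.

\begin{proposition}[Frank--Lieb {\cite[Theorem 2.2]{FL}}]\label{FL}
For $0<s<N/2$ we have
$\|J_sh\|_{L^{N/s}(\sigma)}\le j_s\|h\|_{L^{N/(N-s)}(\sigma)}$.
\end{proposition}

\section{Proof of Theorem \ref{riesz}}\label{sriesz}

We call a function on $[0,\infty)$ \emph{regular} if it is $C^1$ everywhere and
$C^2$ off a locally finite set. Differential inequalities for such functions
are understood off that set.

\begin{lemma}\label{talenti}
Let $u>0$ be real analytic on $\B$ and tend to $0$ at infinity. Then $u^\#$ is
regular. If $\Omega_t$ is the superlevel set of $u$ of volume $t$, then
$u^\#(t)=\int_{\Omega_t}u\,dV$ and
\[
-I(t)^2(u^\#)''(t)\le-\int_{\Omega_t}\Delta_\B u\,dV .
\]
Equality implies that $\Omega_t$ is a ball.
\end{lemma}

\begin{proof}
The level sets of $u$ are null, and $u$ has finitely many critical values on
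each compact set \cite{SS}. So $\lambda\mapsto|\{u>\lambda\}|$ is a continuous
decreasing bijection of $(0,\max u]$ onto $[0,\infty)$. Its inverse is
$(u^\#)'$, and its derivative at a regular value is
$-\int_{u=\lambda}|\nabla u|^{-1}$. By Proposition \ref{iso} and the
Cauchy--Schwarz inequality,
\[
I(t)^2\le\operatorname{Per}(\Omega_t)^2
\le\int_{\p\Omega_t}|\nabla u|\int_{\p\Omega_t}|\nabla u|^{-1}
=\frac{-\int_{\Omega_t}\Delta_\B u\,dV}{-(u^\#)''(t)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{wronsk}
Let $W$ be regular, with $W(0)=0$ and $I^2W''+\mu_sW\ge0$. If
$\limsup_{t\to\infty}W/\Phi_s\le0$, then either $W<0$ on $(0,\infty)$ or
$W\equiv0$.
\end{lemma}

\begin{proof}
The Wronskian $Z=W'\Phi_s-W\Phi_s'$ is continuous, $Z(0)=0$, and
$Z'=I^{-2}\Phi_s(I^2W''+\mu_sW)\ge0$. So $Z\ge0$, the quotient $W/\Phi_s$ is
nondecreasing, and $W\le0$. If $W(t_0)=0$ for some $t_0>0$, then $W$ and $Z$
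vanish on $[t_0,\infty)$. Hence $Z\equiv0$, and so $W\equiv0$.
\end{proof}

\begin{lemma}\label{asymp}
Let $0<s<N$ and $u=(1-|z|^2)^sF$, with $F$ continuous and positive on
$\overline\B$. Then
\[
\lim_{t\to\infty}t^{\frac sN-1}u^\#(t)=\frac{\omega^{s/N}}{1-s/N}\,
\|F\|_{L^{N/s}(\sigma)} .
\]
If $u$ is radial, the same holds with $\int_{D_t}u\,dV$ in place of $u^\#(t)$.
\end{lemma}

\begin{proof}
We have $u=\varrho^{-2s}(F(x/|x|)+o(1))$ uniformly as $\varrho\to\infty$. Hence
$\lambda^{N/s}|\{u>\lambda\}|\to\omega\int F^{N/s}d\sigma$ as $\lambda\to0$.
Invert this relation and integrate. The radial statement is immediate.
\end{proof}

Fix a set $E$ with $0<|E|<\infty$, and define
\[
u_s=\int_EK_s(\cdot,w)\,dV(w),\qquad u_s^0=\int_{E^*}K_s(\cdot,w)\,dV(w),\qquad
W_s(t)=u_s^\#(t)-\int_{D_t}u_s^0\,dV .
\]
The kernel $K_s$ extends holomorphically in $(z,\bar z)$, with local bounds that
are uniform in $w$. So $u_s$ is real analytic, and it tends to $0$ at infinity
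by dominated convergence. Apply Lemma \ref{talenti} to $u_s$ and \eqref{radeq}
to $u_s^0$. Using \eqref{rec} and $\int_{\Omega_t}u_{s+1}\le u_{s+1}^\#(t)$, we
obtain the basic inequality
\begin{equation}\label{key}
-I^2W_s''-\mu_sW_s\le4s^2W_{s+1}.
\end{equation}

\begin{proposition}\label{sets}
We have $W_s\le0$ for every $s>0$.
\end{proposition}

\begin{proof}
The assertion is that $\I_{K_s}(1_A,1_E)\le\I_{K_s}(1_{A^*},1_{E^*})$ for all
$A$ of finite volume. By monotone convergence we may take $E$ bounded. Then
$u_s=(1-|z|^2)^sF$, where $F$ is continuous and positive on $\overline\B$, and
\begin{equation}\label{Fdef}
F(\xi)=\int_EP(w,\xi)^s\,dV(w),\qquad |\xi|=1 .
\end{equation}

\emph{Step 1: $s>N$.} Here $m_s=\int K_s\,dV=\pi^N\Gamma(s-N)/\Gamma(s)$ is
finite, and $W_s(0)=W_s(\infty)=0$. Let $M_s=\sup W_s\ge0$. We claim that
$(s-N)M_s\le sM_{s+1}$. If not, $W_s$ has a positive interior maximum, and
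\eqref{key} makes $W_s$ strictly convex near it, which is absurd. Since
$sm_{s+1}=(s-N)m_s$, the claim says that $M_s/m_s\le M_{s+1}/m_{s+1}$. On the
other hand, $K_s/m_s$ is an approximate identity as $s\to\infty$, so
\[
M_s/m_s\le\|u_s/m_s-1_E\|_1+\|u_s^0/m_s-1_{E^*}\|_1\longrightarrow0 .
\]
Iterating, we get $M_s=0$.

\emph{Step 2: $N/2\le s\le N$.} Let $s>N/2$. By downward induction in steps of
one, we may assume $W_{s+1}\le0$. As $t\to\infty$ we have
$u_s^\#(t)=O(t^{1-s/N}\log t)$. Also $\varphi_s\ge(1-|z|^2)^{N-s}$, so
$\Phi_s(t)$ is at least a positive multiple of $t^{s/N}$ for large $t$. Thus
$\limsup W_s/\Phi_s\le0$, and \eqref{key} and Lemma \ref{wronsk} give
$W_s\le0$. The case $s=N/2$ follows by monotone convergence.

\emph{Step 3: $0<s<N/2$.} Again we may assume $W_{s+1}\le0$. Now $u_s^\#$ and
$\Phi_s$ grow at the same rate. For $E^*$, the boundary function \eqref{Fdef} is
the constant $\Phi_s(|E|)$. By \eqref{key} and Lemmas \ref{wronsk} and
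\ref{asymp}, it suffices to prove
\begin{equation}\label{bdry}
\|F\|_{L^{N/s}(\sigma)}\le\Phi_s(|E|).
\end{equation}
Let $h$ be the positive multiple of $F^{N/s-1}$ with norm $1$ in
$L^{N/(N-s)}(\sigma)$, and put
\[
\psi(z)=\int P(z,\xi)^sh(\xi)\,d\sigma(\xi)=(1-|z|^2)^sJ_sh(z).
\]
This function is positive and analytic, tends to $0$, and satisfies
$-\Delta_\B\psi=\mu_s\psi$. By Lemma \ref{talenti}, the difference
$W=\psi^\#-\Phi_s$ satisfies $I^2W''+\mu_sW\ge0$. By Lemma \ref{asymp} and
Proposition \ref{FL},
\[
\lim_{t\to\infty}W/\Phi_s=j_s^{-1}\|J_sh\|_{L^{N/s}(\sigma)}-1\le0 .
\]
So $\psi^\#\le\Phi_s$ by Lemma \ref{wronsk}. Therefore
\[
\|F\|_{L^{N/s}(\sigma)}=\int hF\,d\sigma=\int_E\psi\,dV\le\Phi_s(|E|),
\]
which is \eqref{bdry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Inequality \eqref{R} follows from Proposition \ref{sets}, \eqref{class} and the
layer cake formula. In the case of equality there is, by Fubini's theorem, an
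$s$ such that
\[
\I_{K_s}(1_A,1_E)=\I_{K_s}(1_{A^*},1_{E^*}),\qquad
A=\{f>\lambda\},\quad E=\{g>\lambda'\},
\]
for almost every $(\lambda,\lambda')$. It suffices to show that such $A$ and
$E$ are concentric balls when they have positive volume.

Equality gives $W_s(|A|)=0$ and $\int_Au_s=u_s^\#(|A|)$. The latter means that
$A$ is the superlevel set $\Omega_{|A|}$ of $u_s$. Since $W_s,W_{s+1}\le0$,
Lemma \ref{wronsk} gives $W_s\equiv0$. So both sides of \eqref{key} vanish, and
equality holds in Lemma \ref{talenti}. Thus $\Omega_t$ is a ball for all $t$
off a locally finite set. As an increasing union of balls, $A$ is a ball. By
symmetry so is $E$. Then $u_s$ is radial about the center of $E$, and so its
superlevel set $A$ has the same center.
\end{proof}

\section{A Factorization for Radial Functions}\label{sradial}

We identify radial functions on $\B$ and on $\R^{2N}$ by means of the coordinate
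$x$. This preserves all $L^p$ norms. By \eqref{metric}, on radial functions
$\Delta_\B=\varrho^{1-2N}\p_\varrho\,\varrho^{2N-1}(1+\varrho^2)\p_\varrho$.
In other words,
\begin{equation}\label{split}
H=-\Delta-\Lambda^2 .
\end{equation}
Both summands are nonnegative, but they do not commute, so \eqref{split} cannot
simply be raised to a power. The fact that consecutive $\nu_j$ differ by $2$
compensates for this exactly. On $(0,\infty)$ put
\[
\theta=r\p_r,\qquad \nu=a-1,\qquad \mathcal B=r^{-1}(\nu^2-\theta^2)r^{-1},
\]
where powers of $r$ act by multiplication.

\begin{lemma}\label{binom}
For every integer $k\ge1$,
\[
\prod_{j=1}^k(r^2-\theta^2+\nu_j^2)=r^k(1+\mathcal B)^kr^k,\qquad
\prod_{j=1}^k(\nu_j^2-\theta^2)=r^k\mathcal B^kr^k .
\]
\end{lemma}

\begin{proof}
For real $m$ let $T_m=1-\p_r^2-(2m+1)r^{-1}\p_r$. Then
$r^2-\theta^2+m^2=r^{m+2}T_mr^{-m}$. In particular
$1+\mathcal B=r^{\nu+1}T_\nu r^{-\nu-1}$. Since $\nu_{j+1}=\nu_j+2$, the
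intermediate powers of $r$ cancel in the first product, and it equals
\[
r^{\nu+k+1}\,T_{\nu+k-1}T_{\nu+k-3}\cdots T_{\nu-k+1}\,r^{k-\nu-1}.
\]
So we must show that $T_{\nu+k-1}\cdots T_{\nu-k+1}=T_\nu^k$.

With $\delta=r^{-1}\p_r$ we have $\delta T_m=T_{m+1}\delta$ and
$T_l=T_m+2(m-l)\delta$. Hence
\begin{equation}\label{braid}
T_{m+1}T_l=\big(T_{m+1}+2(m-l)\delta\big)T_m=T_{l+1}T_m .
\end{equation}
By induction on $k$, the first $k-1$ factors multiply to $T_{\nu+1}^{k-1}$.
Applying \eqref{braid} $k-1$ times with $m=\nu$ gives
$T_{\nu+1}^{k-1}T_{\nu-k+1}=T_\nu^k$. This proves the first identity. The second
is its part of homogeneity zero in $r$.
\end{proof}

\begin{proposition}\label{radial}
For every $k\ge1$, $a\in\R$ and radial $v\in C_0^\infty$,
\[
\E(v)\ge\|(-\Delta)^{k/2}v\|_2^2+\|\Lambda^kv\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $\hat v$ be the unitary Fourier transform of $v$ on $\R^{2N}$, and put
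$g(r)=|\mathbb S^{2N-1}|^{1/2}r^N\hat v(r)$. The map $v\mapsto g$ is an isometry
into $L^2(dr/r)$. It turns $-\Delta$ into $r^2$ and $\Lambda$ into $-\theta$.
By \eqref{split} and Lemma \ref{binom},
\[
\la v,Lv\ra=\|r^kg\|^2+\sum_{j=1}^{k-1}\binom kj\la r^kg,\mathcal B^jr^kg\ra
+\Big\la g,\prod_{j=1}^k(\nu_j^2-\theta^2)g\Big\ra .
\]
The function $\mathcal B^ir^kg$ is $r^{N+k-2i}$ times a Schwartz function. So we
may integrate by parts in the term of order $j\le k$, since the boundary terms
at $0$ are $O(r^{2N+2k-2j})$. The operator $\mathcal B$ is symmetric, and
$\la f,\mathcal Bf\ra=\|\theta(f/r)\|^2+\nu^2\|f/r\|^2$. Hence every term of the
sum is nonnegative. Expanding the last product, we see that the last term is at
least $c\|g\|^2+\|\theta^kg\|^2$.
\end{proof}

\section{Proof of Theorem \ref{PS}}\label{sPS}

We say that a nonnegative kernel $K(d)$ has \emph{property} (R) if \eqref{R}
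holds for it. This property is preserved by sums, by integration against
positive measures and by increasing limits. We use the same letter for a kernel
and its integral operator.

\begin{lemma}\label{compose}
Suppose that $K$ and $K'$ have property {\rm(R)} and are bounded on $L^2(\B)$.
Then $Kf^*$ is radial and nonincreasing for $f\in L^2$, and $KK'$ has property
{\rm(R)}.
\end{lemma}

\begin{proof}
Let $f,g\ge0$ be in $L^2$. Testing \eqref{R} with indicator functions gives
$(Kf)^\#(t)\le\int_{D_t}Kf^*$. For $f=f^*$ this is an equality for all $t$,
which shows that the radial function $Kf^*$ is nonincreasing. Thus
$Kf\prec Kf^*$, and likewise $K'g\prec K'g^*$. By the Hardy--Littlewood
inequality and the layer cake formula,
\[
\la Kf,K'g\ra\le\la(Kf)^*,(K'g)^*\ra\le\la Kf^*,(K'g)^*\ra\le\la Kf^*,K'g^*\ra .
\]
General $f,g$ follow by monotone convergence.
\end{proof}

Now let $k\le n$ and $2<p\le p^*$. For $f\in L^{p'}$, let $Gf\in\D$ be the
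solution of $\E(Gf,\phi)=\int f\phi\,dV$ for all $\phi\in\D$.

\begin{lemma}\label{Glemma}
The operator $G$ has a strictly positive kernel $\G(d)$ with property {\rm(R)},
and $Gf^*$ is radial and nonincreasing. If $0\le f\in L^{p'}$ and
$\la f,Gf\ra=\la f^*,Gf^*\ra$, then $f=f^*\circ\tau$ for an automorphism $\tau$.
\end{lemma}

\begin{proof}
The polynomial $\prod(x+\nu_j^2)-c$ may have nonreal roots, so we use a Neumann
series instead of factoring it. For $\ep>0$ let
$L_\ep=\prod_j(H+\nu_j^2+\ep)$. Then $\|cL_\ep^{-1}\|<1$, and
\[
G_\ep:=(L_\ep-c)^{-1}=\sum_{m=0}^\infty c^mL_\ep^{-m-1}.
\]
By \eqref{green}, Theorem \ref{riesz} and Lemma \ref{compose}, each term has
property (R). As $\ep\downarrow0$, the kernel of $G_\ep$ increases to
\[
\G=\sum_{m=0}^\infty c^m\big(R_{|\nu_1|}\cdots R_{|\nu_k|}\big)^{m+1},
\]
and each term of this series has property (R). For $f\in L^2\cap L^{p'}$,
\[
\la f,G_\ep f\ra=\sup_{\phi\in C_0^\infty}
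\big(2\la f,\phi\ra-\la\phi,(L_\ep-c)\phi\ra\big)
\ \uparrow\ \sup_{\phi\in C_0^\infty}\big(2\la f,\phi\ra-\E(\phi)\big)=\la f,Gf\ra .
\]
By polarization and truncation, $\G$ is the kernel of $G$. The statement about
$Gf^*$ follows from Lemma \ref{compose} by increasing limits.

For the last assertion it suffices, by the layer cake formula, to treat sets
$A,E$ of finite positive volume with $\I_\G(1_A,1_E)=\I_\G(1_{A^*},1_{E^*})$.
Both sides are finite, so equality holds for the term $m=0$. At most one $\nu_j$
vanishes. Hence that term is $RR'$, where $R$ is one of the $R_{|\nu_j|}$ and
$R'$ is a possibly empty product of bounded resolvents. Put $h=R'1_E\in L^2$.
Since $h\prec R'1_{E^*}$, and both $R1_{A^*}$ and $R'1_{E^*}$ are radial and
nonincreasing,
\[
\I_R(1_A,h)\le\I_R(1_{A^*},h^*)\le\I_R(1_{A^*},R'1_{E^*}).
\]
The two ends are equal. By Theorem \ref{riesz}, $A$ and the superlevel sets of
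$h$ are concentric balls. By symmetry $E$ is a ball, and $h$ is radial about its
center. So $A$ and $E$ are concentric.
\end{proof}

\begin{proposition}\label{major}
For every $u\in\D$ there is $v\in\D$ with $v=v^*$, $u\prec v$ and
$\E(v)\le\E(u)$.
\end{proposition}

\begin{proof}
The set $\mathcal C=\{v\in\D:v=v^*,\ \E(v)\le\E(u)\}$ is closed, bounded and
convex, hence weakly compact. We need $v\in\mathcal C$ with
$\int_{D_t}v\ge u^\#(t)$ for all $t>0$. These conditions are weakly closed, so
it is enough to satisfy them at finitely many points $t_1<\dots<t_l$.

Choose nested sets $A_i$ with $|A_i|=t_i$ and $\int_{A_i}|u|=u^\#(t_i)$. Given
$\lambda_i\ge0$, not all zero, put $f=\sum\lambda_i1_{A_i}$. Then
$f^*=\sum\lambda_i1_{D_{t_i}}$. By the Cauchy--Schwarz inequality in $\D$ and
Lemma \ref{Glemma},
\[
\sum_i\lambda_iu^\#(t_i)=\la f\operatorname{sgn}u,u\ra
\le\E(u)^{1/2}\la f^*,Gf^*\ra^{1/2}=\sum_i\lambda_i\int_{D_{t_i}}v\,dV,
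\]
where $v=\E(u)^{1/2}\la f^*,Gf^*\ra^{-1/2}Gf^*$ belongs to $\mathcal C$. It
follows that the compact convex set
\[
\Big\{\Big(\int_{D_{t_i}}v\,dV-u^\#(t_i)\Big)_{i}:v\in\mathcal C\Big\}\subset\R^l
\]
cannot be strictly separated from the orthant $[0,\infty)^l$. So it meets the
orthant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PS}]
Take $v$ from Proposition \ref{major}. Averaging over $U(N)$ shows that $v$ is a
limit in $\D$ of radial functions in $C_0^\infty$. So Proposition \ref{radial}
extends to $v$.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{frac} and of the Corollaries}
\label{ssharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $u\in\D$, and let $v$ be given by Theorem \ref{PS}. Then
\[
\E(u)\ge S_k\|v\|_{p^*}^2+\|\Lambda^kv\|_2^2\ge S_k\|u\|_{p^*}^2 .
\]
Equality forces $\Lambda^kv=0$, so $\varrho^Nv$ is a polynomial in
$\log\varrho$. Since $v\in L^{p^*}$ and $p^*>2$, this gives $v=0$ and hence
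$u=0$.

For radial $v\in C_0^\infty$ put $v_\delta(x)=\delta^{k-N}v(x/\delta)$. Then
$\|v_\delta\|_{p^*}=\|v\|_{p^*}$. By \eqref{split}, as $\delta\to0$,
\[
\E(v_\delta)=\Big\la v,\prod_j\big(-\Delta+\delta^2(\nu_j^2-\Lambda^2)\big)v\Big\ra
-c\,\delta^{2k}\|v\|_2^2\longrightarrow\|(-\Delta)^{k/2}v\|_2^2 .
\]
So $S_k$ cannot be increased.

(2) Let $C$ be the best constant. By Proposition \ref{major} there is a
minimizing sequence with $v_m=v_m^*$ and $\|v_m\|_p=1$. Fix $p_1\in(2,p)$. By
Theorem \ref{LY} the sequence is bounded in $L^{p_1}\cap L^{p^*}$. By
monotonicity, $v_m$ is therefore bounded by a fixed multiple of
$\min(\varrho^{-2N/p_1},\varrho^{-2N/p^*})$, which lies in $L^p$. By Helly's
theorem and dominated convergence, a subsequence converges in $L^p$ and weakly
in $\D$. The limit is an extremal.

Now let $u$ be any extremal with $\|u\|_p=1$, and put $f=|u|^{p-2}u$. The
Euler--Lagrange equation is $u=CGf$. By duality,
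$\la h,Gh\ra\le C^{-1}\|h\|_{p'}^2$ for all $h\in L^{p'}$. Hence
\[
C^{-1}=\la f,Gf\ra\le\la|f|,G|f|\ra\le\la f^*,Gf^*\ra\le C^{-1}.
\]
Since $\G>0$, the function $f$ has one sign. By Lemma \ref{Glemma},
$|f|=f^*\circ\tau$ for an automorphism $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Put $\beta=\gamma/k$ and $p=2N/(N-\gamma)$. The case $\beta=1$ is Theorem
\ref{sharp}, so let $\beta<1$. With $L_\ep$ as above,
\[
(L_\ep-c)^{-\beta}=\sum_{m=0}^\infty\frac{(\beta)_m}{m!}c^mL_\ep^{-m-\beta},\qquad
(H+b)^{-\beta}=\frac{\sin\pi\beta}{\pi}\int_0^\infty(H+b+y)^{-1}\frac{dy}{y^\beta}
\quad(b>0).
\]
So $(L_\ep-c)^{-\beta}$ has a positive kernel with property (R).

Radial functions in $C_0^\infty$ are a form core for $L_\ep$ on the radial part
of $L^2$. There, Proposition \ref{radial} gives $L_\ep-c\ge(-\Delta)^k$, and the
L\"owner--Heinz inequality gives $(L_\ep-c)^\beta\ge(-\Delta)^\gamma$. The
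Euclidean Sobolev inequality and duality now show that, for
$f\in L^2\cap L^{p'}$,
\[
\la f,(L_\ep-c)^{-\beta}f\ra\le\la f^*,(L_\ep-c)^{-\beta}f^*\ra
\le S_\gamma^{-1}\|f\|_{p'}^2 .
\]
Dualize once more and let $\ep\to0$ to obtain the inequality.

For sharpness, let $v\in C_0^\infty$ be radial and put
$v_\delta(x)=\delta^{\gamma-N}v(x/\delta)$, so that $\|v_\delta\|_p=\|v\|_p$.
Let $e_\delta$ be the spectral measure of $v$ for $-\Delta-\delta^2\Lambda^2$.
By \eqref{split},
\[
\|(L-c)^{\beta/2}v_\delta\|_2^2
=\int_0^\infty\Big(\prod_j(y+\delta^2\nu_j^2)-\delta^{2k}c\Big)^\beta de_\delta(y).
\]
As $\delta\to0$, these operators converge to $-\Delta$ on a common core, so
$e_\delta\to e_0$ weakly. All moments of $e_\delta$ stay bounded. Hence the
integral tends to $\|(-\Delta)^{\gamma/2}v\|_2^2$, and $S_\gamma$ is best
possible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{siegel}]
The Cayley transform identifies $\mathcal U^{n+1}$ isometrically with $\B$, and
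$dV=\frac14q^{-N-1}dz\,dt\,dq$. Put $u=q^{(N+a-k)/2}U$. The factorization
theorem of \cite{LY3} states that $\mathcal PU=4^{-k}q^{-(N+a+k)/2}Lu$. So the
left side of the corollary equals $4^{1-k}\E(u)$, while
$\int q^{ap/2-1}|U|^p=4\|u\|_p^p$. Since $1-k-2/p=-kn/(n+1)$, the inequality and
the sharpness of the Sobolev constant follow from Theorem \ref{sharp}(1). The
Hardy constant is sharp because $c=\inf\operatorname{spec}L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trace}]
Take $a=[\gamma]+1$ in \eqref{Ldef}, so that
$L=\prod_{j=0}^{k-1}(H+(\gamma-2j)^2)$. The integral identity
\cite[Theorem 6.2]{FLY}, carried to the ball as in \cite[Section 7]{FLY}, states
that
\[
\mathcal R_{2\gamma}(u)=2^{1-\gamma}\int_\B wLw\,dV .
\]
By \cite[Remark 4.2]{FLY}, $w$ is a sum of two functions of the form
$(1-|z|^2)^bF$ with $b>N/2$ and $F\in C^\infty(\overline\B)$. Such functions lie
in $L^2$, and $\Delta_\B$ preserves their form. So $w$ is in the domain of $L$,
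and in particular $w\in\D$. The inequality and its equality case now follow from
Theorem \ref{sharp}(1). If $u\in C_0^\infty(\B)$, then $\tilde u=0$ and $w$ is
an arbitrary element of $C_0^\infty(\B)$. Hence neither constant can be
increased.
\end{proof}

\end{document}
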